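\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Simple $t$-designs with prescribed automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every primitive permutation group of sufficiently large degree
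$v$, other than the alternating and symmetric groups, is the full
automorphism group of a nontrivial simple $t$-design for every $t \leq
v/1000$. Such designs are also preserved by every permutation group of degree
$v$ and order at most $2^{v/50}$. In particular, nontrivial simple graphical
$t$-designs exist for all $t$. We also determine the asymptotically largest
strength, block size, and number of vertices of a nontrivial graphical design
of given index, with repeated blocks allowed, and we settle Chee's conjecture
on graphical $t$-designs with block size $t+1$.
\end{abstract}

\maketitle

\section{Introduction}

A $t$-$(v,k,\lambda)$ \emph{design}, or \emph{$t$-design}, consists of a
$v$-set $X$ and a multiset $\cB$ of $k$-subsets of $X$, the \emph{blocks},
that covers each $t$-subset of $X$ exactly $\lambda$ times. Its
\emph{strength} is $t$ and its \emph{index} is $\lambda$. The design is
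\emph{simple} if $\cB$ is a set. It is \emph{nontrivial} if $t<k<v$ and some,
but not all, of the $k$-subsets of $X$ occur as blocks. The permutations of
$X$ that preserve $\cB$ form its \emph{full automorphism group}, and the
design is \emph{$G$-invariant} if this group contains $G$. When $X$ is the
edge set of the complete graph $K_n$ and $G$ is induced by all permutations
of the vertices, a $G$-invariant design is called \emph{graphical}.

Teirlinck \cite{Teirlinck1987} proved that nontrivial simple $t$-designs
exist for all $t$. Kuperberg, Lovett, and Peled \cite{KLP2017} obtained such
designs with at most $(cv/t)^{ct}$ blocks, for an absolute constant $c$, by
Fourier analysis. Keevash \cite{Keevash2014} showed that the divisibility
conditions suffice when $t$, $k$, and $\lambda$ are fixed and $v$ is large;
see also \cite{GKLO2023}. These theorems do not prescribe a group of
automorphisms. Most small designs of high strength, on the other hand, were
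found by the method of Kramer and Mesner \cite{KM1976}, in which one fixes a
group $G$ and searches for a suitable union of its orbits. A single orbit
cannot suffice for large $t$, since Cameron and Praeger \cite{CP1993} showed
that nontrivial block-transitive designs have $t \leq 7$. Without the design
condition, Babai and Cameron \cite{BC2015} answered a question of Klin by
showing that, apart from the alternating groups and finitely many others,
every primitive group is the full automorphism group of an edge-transitive
hypergraph.

Graphical designs illustrate how little is known for a given family of
primitive groups. They go back to Alltop \cite{Alltop1966}, and their
systematic study to Chouinard, Kramer, and Kreher \cite{CKK1983}. Despite the
searches in \cite{BKLW1999, CK2008}, the tables of simple graphical designs
in \cite{CK2008} end at $t=5$, and we know of no later example of greater
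strength. The general results are mostly negative. Chee \cite{Chee1992}
excluded the parameters $(t,k)=(4,5)$ and conjectured that $k=t+1$ is
impossible for all $t \geq 5$, and Mori \cite{Mori1994} confirmed this for $k
\leq 8$ and for $k \leq n$. Recently, Chee \cite{Chee2026} proved
Chouinard's conjecture for $t$-designs: each index $\lambda$ admits only
finitely many nontrivial graphical designs with $t \geq 2$, simple or not. He
obtained the bounds $t,n = O(\lambda^2)$ and $k=O(\lambda^4)$, and asked
whether the strength can grow linearly in $\lambda$.

Our main theorem shows that the method of Kramer and Mesner succeeds for
every group that is not too large, whatever its structure.

\begin{theorem}
\label{thm:main}
Let $X$ be a $v$-set, where $v$ exceeds an absolute constant, let $G \leq
\Sym(X)$, and let $1 \leq t \leq v/1000$.
\begin{enumerate}
\item[(a)] If $|G| \leq 2^{v/50}$, then there is a $G$-invariant nontrivial
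simple $t$-design on $X$.
\item[(b)] If $G$ is primitive and does not contain $\Alt(X)$, then $G$ is
the full automorphism group of a nontrivial simple $t$-design on $X$.
\end{enumerate}
\end{theorem}

The range of $t$ is optimal up to the constant, since every nontrivial design
has $t<v/2$. The groups containing $\Alt(X)$ must be excluded, since they are
transitive on $k$-subsets. We deduce the theorem from the following
criterion, which reduces the Kramer--Mesner equations to congruences.

\begin{theorem}
\label{thm:criterion}
Let $X$ be a $v$-set, let $G \leq \Sym(X)$, and let $1 \leq t<k \leq v/2$.
Put $m = |G| \binom{k}{t} \lcm(1,\ldots,t)$, and let $\lambda$ be an integer
with
\begin{equation}
\label{eq:range}
\left( |G| \binom{v}{t} \right)^{26} \leq \lambda \leq
\frac12 \binom{v-t}{k-t}.
\end{equation}
A $G$-invariant simple $t$-$(v,k,\lambda)$ design exists if and only if there
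is a $G$-invariant set $\cA$ of $k$-subsets such that the number of members
of $\cA$ containing each $t$-subset is congruent to $\lambda$ modulo $m$. In
particular, one exists whenever $m$ divides $\lambda$.
\end{theorem}

The Fourier argument of \cite{KLP2017} relies on a group of symmetries that
is transitive on the candidate blocks. No such group is available when the
candidates are $G$-orbits. Nor can one work with regular orbits alone: a
graphical design with $t \geq 2n$ has a block containing all edges at two
given vertices, and a transposition fixes this block. We keep the local
decoding idea of \cite{KLP2017} and replace the Fourier analysis by
absorption, in the spirit of \cite{RRS2006}. A pigeonhole argument shows that
all but a few orbits can be imitated, in many disjoint ways, by adding and
removing other orbits. This allows us to correct a random union of orbits
without repeating a block.

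For graphical designs we go further. The next theorem answers Chee's
question and replaces his three bounds by asymptotically exact ones.

\begin{theorem}
\label{thm:sharp}
As $\lambda \to \infty$, the largest values of $t$, $k$, and $n$ among the
nontrivial graphical $t$-$\bigl(\binom n2,k,\lambda\bigr)$ designs with $t
\geq 2$ are, respectively,
\[
(1+o(1))\lambda, \qquad (1+o(1))\lambda,
\qquad \text{and} \qquad (2+o(1))\sqrt{\lambda}.
\]
\end{theorem}

The designs that attain these values have $k=t+1$ and repeat no block more
than twice. Simple designs behave very differently.

\begin{theorem}
\label{thm:simple}
\leavevmode
\begin{enumerate}
\item[(a)] Nontrivial simple graphical $t$-designs exist for all $t$. For
large $t$, the least index of such a design lies between $2^{\sqrt t/300}$
and $2^{2000t}$.
\item[(b)] There is no nontrivial simple graphical $t$-$\bigl(\binom
n2,t+1,\lambda\bigr)$ design with $t \geq 4$.
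\end{enumerate}
\end{theorem}

Thus Chee's conjecture holds for simple designs and fails when repeated
blocks are allowed. Our proof of part (b) builds on the cases settled by Chee
and Mori.

\section{Preliminaries}
\label{sec:preliminaries}

For a real function $f$ on the $k$-subsets of $X$, define a function
$\partial f$ on the $t$-subsets by
\[
\partial f(T) = \sum_{B \supseteq T} f(B).
\]
A \emph{family} is a set of $k$-subsets, and we identify it with its
indicator function. A family $\cB$ is therefore a simple design of index
$\lambda$ exactly when $\partial \cB$ is the constant $\lambda$. In that case
the $k$-subsets outside $\cB$ form the \emph{complementary design}, of index
$\binom{v-t}{k-t} - \lambda$. We put $d=k-t$ throughout, and we write $GB$
for the $G$-orbit of a set $B$.

If $T_0$ is a $(t-s)$-subset of $X$, then the sets $B \setminus T_0$, for the
blocks $B \supseteq T_0$, form the \emph{derived} $s$-design at $T_0$, which
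has the same index. Fisher's inequality states that a $2$-$(v,k,\lambda)$
design with $k<v$ has $\lambda(v-1) \geq k(k-1)$. We also use the following
known results. The first is due to Wilson; a proof that allows repeated
blocks is given in \cite[Lemma 3.1]{Chee2026}.

\begin{lemma}[Wilson]
\label{lem:wilson}
Every nontrivial $t$-$(v,k,\lambda)$ design has $v>k+t$.
\end{lemma}

\begin{theorem}[van Emde Boas--Kruyswijk; see {\cite[Theorem 1.1]{AGP1994}}]
\label{thm:zerosum}
In a finite abelian group $A$ of exponent $m$, every sequence of at least
$m(1+\ln(|A|/m))$ elements has a nonempty subsequence with sum zero.
\end{theorem}

\begin{theorem}[Mar\'oti \cite{Maroti2002}; Babai--Cameron
{\cite[Lemma 2.1]{BC2015}}]
\label{thm:primitive}
Let $K$ be a primitive group on a $v$-set $X$ that does not contain
$\Alt(X)$. Then $|K| < 50\,v^{\sqrt v}$, and the proportion of subsets of $X$
whose stabilizer in $K$ is nontrivial is at most $\exp(-v^{1/2+o(1)})$,
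uniformly in $K$.
\end{theorem}

\begin{theorem}[See {\cite[Theorems 5.2A and 5.2B]{DM1996}}]
\label{thm:index}
Let $U$ be a sufficiently large finite set, and let $1 \leq r \leq |U|/4$.
Every subgroup of $\Sym(U)$ of index less than $\binom{|U|}{r}$ contains
$\Alt(U \setminus S)$ for some $S \subseteq U$ with $|S|<r$.
\end{theorem}

\begin{theorem}[Delsarte \cite{Delsarte1973}]
\label{thm:delsarte}
Let $k \leq v/2$. The random walk on the $k$-subsets of a $v$-set that
exchanges a uniformly chosen member for a uniformly chosen nonmember has the
eigenvalues
\[
\theta_j = \frac{(k-j)(v-k-j)-j}{k(v-k)} \leq 1-\frac jk,
\qquad 0 \leq j \leq k.
\]
The indicator function of a simple $t$-design is orthogonal to the
eigenspaces of $\theta_1,\ldots,\theta_t$.
\end{theorem}

\section{Construction of an Absorber}
\label{sec:absorber}

In this section, $G$, $t$, $k$, $\lambda$, and $m$ are as in
Theorem~\ref{thm:criterion}. \emph{Invariant} means $G$-invariant, and an
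\emph{orbit} is a $G$-orbit on $k$-subsets unless stated otherwise. Put
\[
g = |G|, \qquad D = \binom vt, \qquad Q = gD, \qquad
\Lambda = \binom{v-t}{d}, \qquad M = \frac mg.
\]
We have $Q \geq D \geq v \geq 4$, so \eqref{eq:range} gives $2^v > v^{26}$
and hence $Q \geq v>130$. Also $\lcm(1,\ldots,t) \leq 4^t \leq D^2$, so $M
\leq D^3$ and $m \leq Q^3$.

We begin with a function that changes $\partial f$ at a single $t$-subset.
Such functions, supported inside a $(k+t)$-set, are the local decoders used
in \cite{KLP2017}. We give a proof because we need the common denominator.

\begin{lemma}
\label{lem:decoder}
Let $T \subseteq Y \subseteq X$, with $|T|=t$ and $|Y|=k+t$. For a $k$-subset
$B$ of $Y$ with $|T \setminus B|=j$, put
\[
\gamma_{T,Y}(B) = (-1)^j\, \frac{d\,(t-j)!\,(d+j-1)!}{k!},
\]
and put $\gamma_{T,Y}(B)=0$ if $B \not\subseteq Y$. Then $\partial
\gamma_{T,Y}$ is $1$ at $T$ and $0$ elsewhere. Moreover, $|\gamma_{T,Y}| \leq
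1$, and $M\gamma_{T,Y}$ is integer-valued.
\end{lemma}

\begin{proof}
The last two assertions follow from
\[
|\gamma_{T,Y}(B)| = \frac{d}{(d+j)\binom{k}{t-j}}
= \frac{\binom{d+j-1}{j}}{\binom kt \binom tj},
\]
because $\binom tj$ divides $\lcm(1,\ldots,t)$. Clearly $\partial
\gamma_{T,Y}(T')=0$ if $T' \not\subseteq Y$. Let $T' \subseteq Y$, and put $i
= |T \setminus T'|$. The sets $Y \setminus B$ with $T' \subseteq B \subseteq
Y$ are the $t$-subsets of the $k$-set $Y \setminus T'$, which contains $i$
points of $T$. Hence
\[
\partial\gamma_{T,Y}(T') = \frac{d}{k!} \sum_{j=0}^{i} (-1)^j \binom ij
\binom{k-i}{t-j} (t-j)!\,(d+j-1)!.
\]
For $i=0$, this is $1$. For $i \geq 1$, we have
\[
\binom{k-i}{t-j} (t-j)!\,(d+j-1)! = (k-i)! \prod_{\ell=1}^{i-1} (d+j-\ell),
\]
where both sides vanish if $d+j<i$. The right-hand side is a polynomial in
$j$ of degree $i-1$, so its $i$th difference is zero.
\end{proof}

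The freedom in the choice of $Y$ lets us avoid any small family.

\begin{lemma}
\label{lem:avoid}
Let $\cZ$ be an invariant family with $|\cZ| \leq \Lambda/(2D)$.
\begin{enumerate}
\item[(a)] For every $G$-orbit $\tau$ on $t$-subsets, the function
$m\one_\tau$ is a sum of at most $Q^5$ terms $\pm\partial\cO$, with
repetition allowed, where each $\cO$ is an orbit disjoint from $\cZ$.
\item[(b)] For every invariant real function $b$ on $t$-subsets, there is an
invariant function $f$ that vanishes on $\cZ$ and satisfies $\partial f=b$
and $\max|f| \leq (2D^2/\Lambda) \max|b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $t$-subset $T$, and choose a $(k+t)$-set $Y \supseteq T$ uniformly at
random. Let $B$ be a $k$-subset, and put $i=|B \setminus T|$. Since $d \leq i
\leq k \leq v-t-d$, we have
\[
\Pr(B \subseteq Y) = \binom ki \Big/ \binom{v-t}{i} \leq \frac{D}{\Lambda}.
\]
Thus at least half of the sets $Y$ contain no member of $\cZ$. Call these
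sets \emph{clean}.

For (a), take $T \in \tau$ and a clean $Y \supseteq T$, and put
\[
u = |\tau|\, M \sum_{\sigma \in G} \gamma_{\sigma(T),\sigma(Y)}.
\]
This function is invariant and integer-valued, and it vanishes on $\cZ$. Each
member of $\tau$ occurs $g/|\tau|$ times as $\sigma(T)$, so $\partial u =
m\one_\tau$. Finally,
\[
\sum_B |u(B)| \leq |\tau|\, M g \binom{k+t}{t} \leq gD^5 \leq Q^5.
\]
Writing $u$ as an integer combination of orbits proves (a).

For (b), let $\gamma_T$ be the average of $\gamma_{T,Y}$ over the clean sets
$Y \supseteq T$. Then $|\gamma_T| \leq 2D/\Lambda$, and
$\gamma_{\sigma(T)}(\sigma(B)) = \gamma_T(B)$ for $\sigma \in G$. The
function $f = \sum_T b(T)\gamma_T$ has the required properties.
\end{proof}

The repeated terms in Lemma~\ref{lem:avoid}(a) would produce repeated blocks,
and we now remove them. A \emph{switch} of type $(\tau,\epsilon)$, where
$\tau$ is a $G$-orbit on $t$-subsets and $\epsilon = \pm1$, is a pair
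$(\cP,\cN)$ of disjoint invariant families with
\[
\partial\cP - \partial\cN = \epsilon\, m\one_\tau
\qquad \text{and} \qquad |\cP \cup \cN| \leq Q^8.
\]
Its \emph{support} is $\cP \cup \cN$.

\begin{proposition}[Absorber]
\label{prop:absorber}
Let $\cA$ be a union of at most $Q^5$ orbits, and put $r = \lceil
2Q\sqrt\lambda\, \rceil$. There is an invariant family $\cZ \supseteq \cA$
with $|\cZ| \leq 9\lambda/Q^3$, together with $r$ switches of each type, such
that the supports of all these switches are pairwise disjoint subsets of $\cZ
\setminus \cA$.
\end{proposition}

\begin{proof}
As in additive combinatorics, call a set $I$ of orbits \emph{dissociated} if
the sums $\sum_{\cO \in J} \partial\cO$, for $J \subseteq I$, are distinct.
If $|I|=Q^2$, then these sums take values in $\{0,\ldots,Q^3\}$, so there are
at most $(Q^3+1)^Q < 2^{Q^2}$ of them. Every dissociated set therefore has
fewer than $Q^2$ members.

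For $j=1,\ldots,2rQ^6$ in turn, let $I_j$ be a maximal dissociated set among
the orbits that are not contained in $\cA$ and do not belong to $I_1 \cup
\cdots \cup I_{j-1}$. Let $\cZ$ be the union of $\cA$ and all the chosen
orbits. Since $r \leq 3Q\sqrt\lambda$ and $\sqrt\lambda \geq Q^{13}$,
\[
|\cZ| \leq Q^6 + 2rQ^9 \leq 9Q^{10}\sqrt\lambda \leq \frac{9\lambda}{Q^3}
\leq \frac{\Lambda}{2D}.
\]

Let $\cO$ be an orbit disjoint from $\cZ$. For each $j$, maximality gives two
distinct subsets of $I_j \cup \{\cO\}$ with the same sum. Exactly one of them
contains $\cO$, because $I_j$ is dissociated. Hence, for \emph{every} $j$, we
can write
\begin{equation}
\label{eq:imitate}
\partial\cO = \sum_{\cO' \in I_j} c_{\cO'}\, \partial\cO'
\qquad \text{with } c_{\cO'} \in \{0,1,-1\}.
\end{equation}
At most $2Dr$ switches are required, so each can be given its own $Q^5$ sets
$I_j$. To construct one of type $(\tau,\epsilon)$, expand $\epsilon\,
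m\one_\tau$ by Lemma~\ref{lem:avoid}(a), and apply \eqref{eq:imitate} to each
term, using a different set $I_j$ for each term. No orbit occurs twice in the
result. Let $\cP$ and $\cN$ be the unions of the orbits with coefficients $1$
and $-1$, respectively. Then $|\cP \cup \cN| \leq Q^5 Q^2 g \leq Q^8$.
\end{proof}

\section{Proof of the Existence Theorems}
\label{sec:mainproof}

We keep the notation of Section~\ref{sec:absorber}. The condition in
Theorem~\ref{thm:criterion} is plainly necessary. The following proposition
shows that it is sufficient, and also controls the automorphisms of the
resulting design.

\begin{proposition}
\label{prop:exist}
Suppose that there is an invariant family $\cA$ with $\partial\cA \equiv
\lambda \pmod m$. Then there is an invariant simple $t$-$(v,k,\lambda)$
design such that each of its automorphisms $h$ satisfies $h(B) \in GB$ for
more than half of the $k$-subsets $B$ of $X$.
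\end{proposition}

\begin{proof}
We have $m(1+D\ln m) \leq Q^3(1+3Q\ln Q) \leq Q^5$. Repeated application of
Theorem~\ref{thm:zerosum} in $(\mathbb{Z}/m\mathbb{Z})^D$ therefore gives the
following.
\begin{itemize}
\item[$(*)$] From any finite list of families, one can delete at most $Q^5$
entries so that the images under $\partial$ of the remaining entries sum to
zero modulo $m$.
\end{itemize}
Apply $(*)$ to the orbits in $\cA$ and keep only the deleted ones. We may
thus assume that $\cA$ is a union of at most $Q^5$ orbits. Take $r$, $\cZ$,
and the switches from Proposition~\ref{prop:absorber}, and let $\cC$ be the
union of $\cA$ and the families $\cN$ of all the switches.

\emph{An approximate design.} Put $p = \lambda/\Lambda \leq 1/2$. Let $x$ be
the function that equals $1$ on $\cC$, $0$ on $\cZ \setminus \cC$, and $p$
elsewhere. The constant function $p$ has image $\lambda$ under $\partial$, so
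$|\lambda - \partial x| \leq |\cZ|$. Lemma~\ref{lem:avoid}(b) gives an
invariant function $f$, vanishing on $\cZ$, with
\[
\partial(x+f) = \lambda \qquad \text{and} \qquad
|f| \leq \frac{2D^2}{\Lambda} \cdot \frac{9\lambda}{Q^3} \leq \frac p2.
\]
Select each orbit outside $\cZ$ independently, with probability equal to the
value of $p+f$ on it. These probabilities lie in $[p/2,\,3/4]$. Let $\cR$ be
the union of the selected orbits. For each $t$-subset $T$, the variable
$\partial(\cC \cup \cR)(T)$ has mean $\lambda$. Its variance is at most
$g\lambda$, because $0 \leq \partial\cO(T) \leq g$ for every orbit $\cO$. By
Chebyshev's inequality, with probability at least $1 - gD/Q^2 = 1-1/Q$,
\begin{equation}
\label{eq:approx}
|\partial(\cC \cup \cR)(T) - \lambda| \leq Q\sqrt\lambda
\qquad \text{for all } T.
\end{equation}

\emph{Unwanted automorphisms.} Call $h \in \Sym(X)$ \emph{unwanted} if $h(B)
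\notin GB$ for at least half of the $k$-subsets $B$. Fix such an $h$. Since
$2|\cZ| \leq \frac14\binom vk$, at least $\frac14\binom vk$ sets $B$ satisfy
$h(B) \notin GB$ and $B,h(B) \notin \cZ$. For each of them, at most $4g$ sets
$B'$ have $B'$ or $h(B')$ in $GB \cup Gh(B)$. We can therefore choose
greedily at least $\binom vk/(16g)$ such sets $B$ for which all the orbits
$GB$ and $Gh(B)$ are distinct. For these sets, the events
\begin{equation}
\label{eq:witness}
B \in \cR \quad \text{and} \quad h(B) \notin \cR
\end{equation}
are independent, and each has probability at least $p/8$. The expected number
that occur is at least $\lambda/(128Q)$. By Chernoff's inequality, at least
$\lambda/(256Q)$ occur, except with probability at most
$\exp(-\lambda/(1024Q))$. There are at most $v! \leq \exp(Q^2)$ choices of
$h$, and $\lambda \geq Q^{26}$. Hence we can fix $\cR$ so that
\eqref{eq:approx} holds and, for every unwanted $h$, at least
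$\lambda/(256Q)$ of the events \eqref{eq:witness} occur.

\emph{An exact design.} Apply $(*)$ to the list consisting of the orbits in
$\cR$ and the families $\cN$, one for each switch. Let $\cB_0$ be the union
of $\cA$ and the remaining entries. Then $\partial\cB_0 \equiv \lambda \pmod
m$, so
\[
\lambda - \partial\cB_0 = \sum_\tau a_\tau\, m\one_\tau
\]
for some integers $a_\tau$. Each deleted entry has at most $Q^8$ members, so
\eqref{eq:approx} gives
\[
|a_\tau| \leq Q\sqrt\lambda + Q^{13} \leq r - Q^5.
\]
For each $\tau$ with $a_\tau \neq 0$, we can thus choose $|a_\tau|$ switches
of type $(\tau, \operatorname{sgn} a_\tau)$ whose families $\cN$ were not
deleted. In $\cB_0$, replace $\cN$ by $\cP$ for each chosen switch. The
supports are disjoint from one another and from $\cA \cup \cR$, so the result
is an invariant family $\cB$ with $\partial\cB = \lambda$.

The families $\cB$ and $\cR$ differ in at most $|\cZ| + Q^6 \leq
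10\lambda/Q^3 < \lambda/(256Q)$ members. For each unwanted $h$, one of the
pairs in \eqref{eq:witness} therefore satisfies $B \in \cB$ and $h(B) \notin
\cB$. Hence no automorphism of $\cB$ is unwanted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:primitive}, the group in (b) also has order at most
$2^{v/50}$ when $v$ is large. Take $k = \lfloor v/2 \rfloor$. Since $D \leq
(1000e)^{v/1000} < 2^{v/80}$, we have
\[
Q^{26} \leq 2^{0.845v} \qquad \text{and} \qquad
\Lambda \geq \frac1D \binom vk \geq \frac{2^{79v/80}}{v+1}.
\]
Let $\lambda$ be the least multiple of $m$ with $\lambda \geq Q^{26}$. As $m
\leq Q^3$, it satisfies \eqref{eq:range} for large $v$.
Proposition~\ref{prop:exist}, with $\cA$ empty, gives an invariant simple
design $\cB$, which is nontrivial because $0<\lambda<\Lambda$. This proves
(a).

Now let $G$ be as in (b), and let $K$ be the full automorphism group of
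$\cB$. It is primitive because it contains $G$, and it does not contain
$\Alt(X)$ because $\cB$ is nontrivial. Suppose that $h \in K \setminus G$.
Whenever $h(B) = \sigma(B)$ with $\sigma \in G$, the nonidentity element
$\sigma^{-1}h$ of $K$ fixes $B$. By Proposition~\ref{prop:exist}, more than
$\frac12\binom vk \geq 2^v/(2v+2)$ subsets of $X$ then have a nontrivial
stabilizer in $K$. For large $v$, this contradicts
Theorem~\ref{thm:primitive}. Hence $K=G$.
\end{proof}

\section{Sharp Bounds for Graphical Designs}
\label{sec:sharp}

Let $(X,\cB)$ be a nontrivial graphical $t$-$(v,k,\lambda)$ design with $t
\geq 2$ and $v = \binom n2$, and put $q = v-t$. Lemma~\ref{lem:wilson} gives
\begin{equation}
\label{eq:q}
t<k<q, \qquad v<2q, \qquad \text{and} \qquad q-d>t.
\end{equation}
We assume that $n$ is large. Unless stated otherwise, $o(1)$ refers to $n \to
\infty$ and is uniform in the other parameters. Our first lemma takes the
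full-star derivation of \cite{CKK1983, Chee2026} one step further, by also
deriving at edges inside a small clique.

\begin{lemma}
\label{lem:derive}
Let $2 \leq s \leq t$, and put $w = q+s$. There are a derived
$s$-$(w,d+s,\lambda)$ design $(X',\cB')$, an integer $a>n/2$, and a set $U$
of $u = (1-o(1))a$ vertices with the following properties.
\begin{enumerate}
\item[(a)] The design $(X',\cB')$ is invariant under $\Sym(U)$.
\item[(b)] The set $X'$ contains all the edges inside $U$, and $\binom u2 =
(1-o(1))w$.
\item[(c)] Each edge of $X'$ meets at most a fraction $5/a$ of the other
edges of $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be least with $\binom a2 \geq w$. Since $v/2<w \leq v$, we have
$n/2<a \leq n$. Take a complete subgraph on $a$ vertices, and obtain $X'$ by
removing $\binom a2 - w < a$ of its edges, all inside a set of $\lceil
\sqrt{2a}\, \rceil + 1$ vertices. Let $U$ consist of its other vertices. The
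set $X \setminus X'$ has $t-s$ edges and is fixed by $\Sym(U)$, so the
derived design at this set satisfies (a). Property (b) is immediate, and (c)
follows from $2(a-2)/(w-1) \leq 4/(a-1)$.
\end{proof}

Since $\cB'$ is a $2$-design, a random edge of a random block is uniformly
distributed on $X'$, and the same holds for pairs of edges. Here blocks are
counted with multiplicity. The next lemma rests on the observation, also used
in \cite{CKK1983, Chee2026}, that a small index forces every block to have a
large stabilizer.

\begin{lemma}
\label{lem:twins}
Take $s=2$ in Lemma~\ref{lem:derive}. Suppose that $1 \leq r \leq a/5$ and
$\lambda < \binom{u-4}{r}$. For each block $B$ of $\cB'$, there is a set $S
\subseteq U$ with $|S| \leq r+3$ such that $B$ contains all or none of the
edges inside $U \setminus S$, and joins each vertex of $S$ to all or none of
$U \setminus S$.
\end{lemma}

\begin{proof}
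Choose two edges of $B$ and a set $U_1 \subseteq U$ of $u-4$ vertices that
avoids their ends. Every image of $B$ under $\Sym(U_1)$ is a block containing
these two edges, so the stabilizer of $B$ in $\Sym(U_1)$ has index at most
$\lambda$. By Theorem~\ref{thm:index}, it contains $\Alt(U \setminus S)$ for
some $S$ with $|S| \leq r+3$. This group is $2$-transitive on $U \setminus
S$, and the result follows.
\end{proof}

\begin{proposition}
\label{prop:lower}
We have $\lambda \geq (1-o(1))q$.
\end{proposition}

\begin{proof}
Take $s=2$ in Lemma~\ref{lem:derive}, so that the blocks of $\cB'$ have size
$\kappa = d+2 \geq 3$. We may assume that $\lambda < \binom{u-4}{2}$. Call a
pair of edges \emph{free} if they are disjoint and both lie inside $U$. All
but a fraction $o(1)$ of the pairs in $X'$ are free. Hence there is a block
$B$ in which more than $14/15$ of the pairs are free. Take $S$ from
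Lemma~\ref{lem:twins} with $r=2$, so that $|S| \leq 5$.

Suppose that $B$ has no edge inside $U \setminus S$. Then any six edges of
$B$ include a pair that is not free. If $\kappa \geq 6$, averaging shows that
at least $1/15$ of the pairs in $B$ are not free, a contradiction. If $\kappa
\leq 5$, then $B$ has at most ten pairs, so all are free, and $B$ is a
matching covering at least six vertices of $U$. One of its edges joins $S$ to
$U \setminus S$. Its end in $S$ is then joined to all of $U \setminus S$,
which is again a contradiction.

Thus $B$ contains all the edges inside $U \setminus S$, and $\kappa \geq
\binom{u-5}{2} = (1-o(1))q$. Since $\kappa<w = q+2$, Fisher's inequality
gives $\lambda \geq \kappa(\kappa-1)/(q+1) \geq (1-o(1))q$.
\end{proof}

To attain this bound, we symmetrize the basic trade of Graver and Jurkat
\cite{GJ1973}, after placing it so that its images are pairwise disjoint.

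\begin{proposition}
\label{prop:trade}
Let $0<\varepsilon<1/10$, and let $n$ be sufficiently large in terms of
$\varepsilon$. For every $t$ with $2\varepsilon v \leq t \leq
(\frac12-2\varepsilon)v$, where $v=\binom n2$, there is a nontrivial
graphical $t$-$(v,t+1,v-t)$ design in which every multiplicity is at most
two.
\end{proposition}

\begin{proof}
Label the vertices by the integers modulo $n$, and put $\ell = \lfloor
(n-1)/4 \rfloor$. For a vertex $x$ and $1 \leq j \leq \ell$, call the two
edges $\{x,x+2j-1\}$ and $\{x,x+2j\}$ the first and second edges of a
\emph{cherry} with center $x$. There are $n\ell = (\frac12-o(1))v$ cherries,
and no two share an edge. Color the cherries independently, making each red
with probability $\varepsilon$, blue with probability $\varepsilon$, and
white otherwise.

Let $\sigma$ be a permutation of the vertices that moves $i>0$ of them. If
$\sigma(x) \neq x$ and $c$ is a cherry with center $x$, then the only
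possible common edge of $c$ and $\sigma(c)$ is $\{x,\sigma(x)\}$. Hence at
least $i(\ell-1)$ cherries $c$ share no edge with $\sigma(c)$. For each of
them, let $E_c$ be the event that $c$ is red and every cherry sharing an edge
with $\sigma(c)$ is blue. This event involves at most three cherries and has
probability at least $\varepsilon^3$. Each cherry is involved in at most
three such events, so we can select $i(\ell-1)/7$ or more of them that
involve disjoint sets of cherries. The probability that, for some $\sigma
\neq 1$, no event $E_c$ occurs is thus at most
\[
\sum_{i=2}^{n} n^i \exp\bigl( -\varepsilon^3 i(\ell-1)/7 \bigr) = o(1).
\]
Fix a coloring for which some $E_c$ occurs for every $\sigma \neq 1$, and
which has at most $\varepsilon v$ red and at most $\varepsilon v$ blue
cherries. Choose $t+1$ cherries, including all the red ones and no blue one.

A \emph{transversal} consists of one edge from each chosen cherry. Put
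$f(B)=(-1)^j$ if $B$ is a transversal with $j$ second edges, and $f(B)=0$ for
all other $(t+1)$-subsets. A $t$-subset lies either in no transversal or in
two of opposite sign, so $\partial f=0$. If $\sigma \neq 1$, then the event
$E_c$ shows that the image under $\sigma$ of any transversal contains an edge
outside the chosen cherries. The $n!$ functions $f \circ \sigma$ therefore
have disjoint supports. Hence $1 + \sum_\sigma f \circ \sigma$ takes its
values in $\{0,1,2\}$, takes the value $0$, and has image $v-t$ under
$\partial$. It is the multiplicity function of the required design.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $0<\delta<1/2$. By Proposition~\ref{prop:lower}, we have $q \leq
(1+\delta)\lambda$ whenever $n$ exceeds a constant depending on $\delta$. For
large $\lambda$, this inequality holds for the remaining $n$ as well. The
three upper bounds now follow from \eqref{eq:q}.

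Conversely, let $n$ be largest with $v = \binom n2 \leq (2-\delta)\lambda$,
and put $t = v-\lambda$. As $\lambda \to \infty$, we have $t/\lambda \to
1-\delta$, $n^2/\lambda \to 4-2\delta$, and $t/v \to (1-\delta)/(2-\delta)
\in (0,\frac12)$. For large $\lambda$, Proposition~\ref{prop:trade} gives a
nontrivial graphical $t$-$(v,t+1,\lambda)$ design. Since $\delta$ is
arbitrary, the theorem follows.
\end{proof}

\section{Simple Graphical Designs}
\label{sec:simple}

Simplicity forces the block size to be well above the strength. The reason is
that moving one edge of a sparse graph usually preserves its isomorphism
type, whereas a random exchange often leads out of a design of high strength.

\begin{lemma}
\label{lem:excess}
For large $t$, every nontrivial simple graphical $t$-design has $d > \lfloor
\sqrt t/100 \rfloor$.
\end{lemma}

\begin{proof}
Put $s = \lfloor \sqrt t/100 \rfloor$, and suppose that $d \leq s$. Passing
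to the complementary design if necessary, assume that $p = \lambda/\binom qd
\leq 1/2$. Apply Lemma~\ref{lem:derive} with this $s$. By \eqref{eq:q}, we
have $a>n/2>\sqrt t$, so the block size $\kappa = d+s$ of $\cB'$ satisfies
$\kappa \leq 2s \leq a/50$. The blocks of $\cB'$ form a fraction $p$ of the
$\kappa$-subsets of $X'$.

Choose $B \in \cB'$, $e \in B$, and $e' \in X' \setminus B$ uniformly at
random, and put $B^* = (B \setminus \{e\}) \cup \{e'\}$. The eigenvalues
$\theta_j$ with $j>s$ in Theorem~\ref{thm:delsarte} are at most $1/2$, so
\[
\Pr(B^* \in \cB') \leq p + \frac{1-p}{2} \leq \frac34.
\]
On the other hand, $e$ and $e'$ lie inside $U$ with probability $1-o(1)$. By
Lemma~\ref{lem:derive}(c), the probability that $e$ meets another edge of $B$
is at most $5\kappa/a \leq 1/10$, and the probability that $e'$ meets an edge
of $B$ is at most $1/10+o(1)$. So, with probability at least $4/5-o(1)$, an
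element of $\Sym(U)$ that exchanges the ends of $e$ with those of $e'$ maps
$B$ to $B^*$, and then $B^* \in \cB'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(a)]
A $t$-design is also a design of every smaller strength, so we may assume
that $t$ is large. Choose $n$ with $1000t \leq \binom n2 \leq 2000t$. Since
$n! \leq 2^{\binom n2/50}$, Theorem~\ref{thm:main}(a) gives a nontrivial
simple graphical $t$-design. Its index is less than $2^{\binom n2} \leq
2^{2000t}$.

For the lower bound, consider any nontrivial simple graphical $t$-design, put
$z = \lfloor \sqrt t/100 \rfloor$, and apply Lemma~\ref{lem:derive} with
$s=2$. Again $a>\sqrt t$. The blocks $B$ of $\cB'$ form a $2$-design, and so
do the sets $X' \setminus B$. Both block sizes exceed $z$, by
Lemma~\ref{lem:excess} and \eqref{eq:q}. By Markov's inequality, with
probability at least $1/2-o(1)$ a random block $B$ has the following property
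for both $F=B$ and $F = X' \setminus B$: at least $3/4$ of the edges of $F$
lie inside $U$, and at most a fraction $20/a$ of the pairs of edges of $F$
meet. Fix such a block.

Suppose that $S \subseteq U$ has $|S| \leq z/4$ and meets all the edges of
one of these sets $F$ that lie inside $U$. Then $\sum_{x \in S}(\deg_F x - 1)
\geq |F|/2$, and the Cauchy--Schwarz inequality gives
\[
\frac{20}{a}|F|^2 \geq \sum_{x \in S} \deg_F x\,(\deg_F x - 1)
\geq \sum_{x \in S} \max(\deg_F x - 1, 0)^2 \geq \frac{|F|^2}{4|S|}.
\]
Thus $|S| \geq a/80 > z/4$, a contradiction. The conclusion of
Lemma~\ref{lem:twins} therefore fails for $r = \lfloor z/4 \rfloor - 3$.
Hence $\lambda \geq \binom{u-4}{r} \geq 4^r \geq 2^{\sqrt t/300}$.
\end{proof}

For part (b), we need the known results on block size $t+1$. Items (a) and
(b) below are due to Chee \cite{Chee1991} and are tabulated in \cite[Appendix
A]{CK2008}. Item (c) combines \cite{Chee1992} with the theorems of Mori
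\cite{Mori1994}, which we quote from \cite[Section 1]{Chee2026}.

\begin{theorem}[Chee, Mori]
\label{thm:known}
Consider a nontrivial simple graphical $t$-$\bigl(\binom
n2,t+1,\lambda\bigr)$ design, and put $q = \binom n2 - t$.
\begin{enumerate}
\item[(a)] If $t=2$ and $\lambda \leq q/2$, then $(n,\lambda)$ is $(5,4)$,
$(6,1)$, $(8,6)$, $(8,10)$, or $(11,25)$.
\item[(b)] If $t=3$, then $n=5$.
\item[(c)] If $t \geq 4$, then $t \geq 8$ and $t \geq n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:simple}(b)]
Take a counterexample with $t$ least. Then $0<\lambda<q$, and $t \geq
\max(8,n)$ by Theorem~\ref{thm:known}(c). The derived design at the $n-1$
edges through a vertex $x$ is a simple graphical design on $K_{n-1}$ of
strength $t-n+1$. It has the same $q$ and $\lambda$, so it is nontrivial.
Minimality gives $t \in \{n,n+1,n+2\}$.

For a spanning subgraph $T$ with $t$ edges, the $\lambda$ nonedges that
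extend $T$ to a block form a union of $\Aut(T)$-orbits. We refer to the sizes
of the $\Aut(T)$-orbits on nonedges as the \emph{orbit sizes} of $T$.

If $t=n+2$, then Theorem~\ref{thm:known}(b) gives $n=6$ and $t=8$, contrary
to Lemma~\ref{lem:wilson}.

If $t=n$, then the blocks of the derived design are either all pairs of
adjacent edges or all pairs of disjoint edges. Passing to the complementary
design, we may assume that $\lambda = 2(n-3)$. Each orbit size of the
$n$-cycle is $n$ or $n/2$, so $n$ divides $4(n-3)$. As $n \geq 8$, this gives
$n=12$. But $4K_3$ has a single orbit of nonedges, contrary to
$0<\lambda<q$.

Finally, let $t=n+1$, and assume as we may that $\lambda \leq q/2$. Since $n
\geq 7$, Theorem~\ref{thm:known}(a) leaves four possibilities for
$(n,\lambda)$.

\emph{The case $(12,25)$.} The orbit sizes of $K_5 \dcup K_3 \dcup 4K_1$ are
$6$, $12$, $15$, and $20$. No subset of them has sum $25$.

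\emph{The case $(9,10)$.} The orbit sizes of $K_5 \dcup 4K_1$ are $6$ and
$20$. No subset of them has sum $10$.

\emph{The case $(9,6)$.} The orbit sizes of a two-edge path in $K_8$ are $1$,
$5$, $10$, and $10$, so the triangles are blocks of the derived design. Hence
the edges through $x$, together with a triangle avoiding $x$, form a block.
Delete from it an edge $\{x,y\}$ with $y$ outside the triangle. The resulting
graph has orbit sizes $1$, $3$, $4$, $6$, and $12$, where the first orbit
consists of $\{x,y\}$. No subset of these sizes that includes $1$ has sum
$6$.

\emph{The case $(7,1)$.} Let $H$ be $K_5$ with two disjoint edges removed.
The orbit sizes of $H \dcup 2K_1$ are $1$, $2$, $2$, and $8$, so $H \dcup
K_2$ is a block. Delete from it an edge at the vertex of degree four. The
nonedges among the five vertices of $H$ now form a two-edge path and a
separate edge. Adding either edge of the path gives a copy of $H \dcup K_2$,
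so $\lambda \geq 2$.

Each case is impossible, and the proof is complete.
\end{proof}

\section{Concluding Remarks}
\label{sec:remarks}

The block size $\lfloor v/2 \rfloor$ in the proof of Theorem~\ref{thm:main}
can be reduced considerably if $t$ is fixed and only invariance is required.
Let $G$ be primitive without containing $\Alt(X)$, and take $k = \lceil
60\sqrt v\, \rceil$. Then $Q^{26} \leq v^{(26+o(1))\sqrt v}$ and $\Lambda
\geq v^{(30-o(1))\sqrt v}$, so Theorem~\ref{thm:criterion} applies for large
$v$. In particular, for fixed $t$ and large $n$, there are nontrivial simple
graphical $t$-designs whose blocks have $O(n)$ edges.

The block size cannot remain bounded. In a graphical $2$-design, the average
number of pairs of adjacent edges in a block is $2k(k-1)/(n+1)$. If this is
less than one, then the matchings with $k$ edges are blocks. This cannot hold
for both a simple design and its complementary design, so every nontrivial
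simple graphical $2$-design has $n<2k(k-1)$.

Two quantitative questions are not settled here. The first is the largest
constant that can replace $1/1000$ in Theorem~\ref{thm:main}(b);
Lemma~\ref{lem:wilson} shows only that it is at most $1/2$. The second is the
growth of the least index of a nontrivial simple graphical $t$-design. By
Theorem~\ref{thm:simple}, its logarithm has order between $\sqrt t$ and $t$.

\begin{thebibliography}{99}

\bibitem{AGP1994} W.~R. Alford, A.~Granville, and C.~Pomerance, \emph{There
are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139}
(1994), 703--722.

\bibitem{Alltop1966} W.~O. Alltop, \emph{On the construction of block
designs}, J. Combin. Theory \textbf{1} (1966), 501--502.

\bibitem{BC2015} L.~Babai and P.~J. Cameron, \emph{Most primitive groups are
full automorphism groups of edge-transitive hypergraphs}, J. Algebra
\textbf{421} (2015), 512--523.

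\bibitem{BKLW1999} A.~Betten, M.~Klin, R.~Laue, and A.~Wassermann,
\emph{Graphical $t$-designs via polynomial Kramer--Mesner matrices}, Discrete
Math. \textbf{197/198} (1999), 83--109.

\bibitem{CP1993} P.~J. Cameron and C.~E. Praeger, \emph{Block-transitive
$t$-designs, II: large $t$}, Finite Geometry and Combinatorics, Cambridge
Univ. Press, 1993, pp.~103--119.

\bibitem{Chee1991} Y.~M. Chee, \emph{Graphical $t$-designs with block sizes
three and four}, Discrete Math. \textbf{91} (1991), 201--206.

\bibitem{Chee1992} Y.~M. Chee, \emph{On graphical quintuple systems}, J.
Symbolic Comput. \textbf{13} (1992), 677--681.

\bibitem{Chee2026} Y.~M. Chee, \emph{Chouinard's conjecture for graphical
$t$-designs}, arXiv:2608.21846 (2026).

\bibitem{CK2008} Y.~M. Chee and P.~Kaski, \emph{An enumeration of graphical
designs}, J. Combin. Des. \textbf{16} (2008), 70--85.

\bibitem{CKK1983} L.~G. Chouinard II, E.~S. Kramer, and D.~L. Kreher,
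\emph{Graphical $t$-wise balanced designs}, Discrete Math. \textbf{46}
(1983), 227--240.

\bibitem{Delsarte1973} P.~Delsarte, \emph{An algebraic approach to the
association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10}
(1973).

\bibitem{DM1996} J.~D. Dixon and B.~Mortimer, \emph{Permutation Groups},
Springer, 1996.

\bibitem{GKLO2023} S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus, \emph{The
existence of designs via iterative absorption: hypergraph $F$-designs for
arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no.~1406.

\bibitem{GJ1973} J.~E. Graver and W.~B. Jurkat, \emph{The module structure of
integral designs}, J. Combin. Theory Ser. A \textbf{15} (1973), 75--90.

\bibitem{Keevash2014} P.~Keevash, \emph{The existence of designs},
arXiv:1401.3665 (2014).

\bibitem{KM1976} E.~S. Kramer and D.~M. Mesner, \emph{$t$-designs on
hypergraphs}, Discrete Math. \textbf{15} (1976), 263--296.

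\bibitem{KLP2017} G.~Kuperberg, S.~Lovett, and R.~Peled, \emph{Probabilistic
existence of regular combinatorial structures}, Geom. Funct. Anal.
\textbf{27} (2017), 919--972.

\bibitem{Maroti2002} A.~Mar\'oti, \emph{On the orders of primitive groups},
J. Algebra \textbf{258} (2002), 631--640.

\bibitem{Mori1994} Mori, paper of 1994 on graphical $\kappa$-tuple systems,
as cited in \cite[Section 1]{Chee2026}.

\bibitem{RRS2006} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A
Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput.
\textbf{15} (2006), 229--251.

\bibitem{Teirlinck1987} L.~Teirlinck, \emph{Non-trivial $t$-designs without
repeated blocks exist for all $t$}, Discrete Math. \textbf{65} (1987),
301--311.

\end{thebibliography}

\end{document}
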